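# A short proof of the comparison theorem for composite likelihood information criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ng and Joe compared composite likelihood information criteria with their full likelihood versions for two nested models. The difficult part of their main theorem is that, under the smaller model, composite likelihood AIC asymptotically overfits at least as often as AIC. We give an elementary proof, including the case of equality. One derivative and Jensen's inequality show that replacing two unequal eigenvalues by a suitable common value lowers the probability of overfitting. The other parts of the theorem follow from a single expansion of the likelihood ratio. Two assertions of the published statement are false without qualification; we give counterexamples and prove their correct forms.

## 1. Introduction

A composite likelihood is built from low-dimensional margins and is used when the joint density is hard to compute. Varin and Vidoni [14] and Gao and Song [5] adapted AIC and BIC to this setting, giving the criteria CLAIC and CLBIC. Ng and Joe [8, Theorem 3.1] studied how often these criteria choose the smaller of two nested models, both when that model is true and under local alternatives.

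Their comparison of CLAIC with AIC rests on the inequality

$$P\Big(\sum_{j=1}^m\lambda_jU_j<2\sum_{j=1}^m\lambda_j\Big)\le P(\chi^2_m<2m), \tag{1.1}$$

where $\lambda_j>0$ and, here and below, $U_1,U_2,\ldots$ are independent $\chi^2_1$ variables. The argument in [8] examines the stationary points and Hessian of an $m$-fold integral, and treats the boundary with Binet's formula and a numerical table.

Inequality (1.1) also follows from a majorization theorem of Bakirov [1]; see Székely and Bakirov [13] and Roosta-Khorasani *et al.* [12] for related extremal results. Roosta-Khorasani and Székely [11] extend the majorization theorem to gamma variables. Their proof uses Laplace transforms, unimodality of gamma convolutions, and a perturbation argument that locates the mode.

We show that (1.1) can be deduced directly from the case $m=2$. If $a\ne b$, then $a(U_1-2)+b(U_2-2)$ is stochastically larger than $r(U_1-2)+r(U_2-2)$ for some $r>0$. Stochastic order is preserved when independent terms are added, so unequal weights cannot be extremal in (1.1). No result of the papers above is used in our proofs.

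Section 2 fixes the notation. Section 3 states the results and relates them to the published theorem. Section 4 shows by example why two qualifications are needed, and Section 5 discusses the method and its sources. All proofs are in Appendix A. The proof of (1.1), in Appendix A.4, can be read on its own.

## 2. Composite likelihood and information criteria

### 2.1. Model

The data are independent pairs $(\mathbf x_i,\mathbf Y_i)$, $i=1,\ldots,n$, with fixed or random covariates $\mathbf x_i$. Model 2 has density $f(\mathbf y;\mathbf x,\gamma)$, where $\gamma=(\theta,\zeta)\in\Gamma\subset\mathbb R^{p_1}\times\mathbb R^m$ and $m\ge1$. Model 1 restricts $\gamma$ to $\Theta\times\{0\}\subset\Gamma$.

At sample size $n$ the true parameter is $\gamma_n=(\theta_n,\zeta_n)$, and $\gamma_n\to\gamma^*=(\theta^*,0)$. The hypothesis $H_1$ is that $\gamma_n=\gamma^*$ for all $n$. Probabilities and expectations refer to $\gamma_n$.

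### 2.2. Composite likelihood

Given margins $S_1,\ldots,S_Q$ and positive weights $w_1,\ldots,w_Q$, put

$$\ell_i(\gamma)=\sum_{q=1}^Qw_q\log f_{S_q}(\mathbf Y_{i,S_q};\mathbf x_i,\gamma),\qquad L(\gamma)=\sum_{i=1}^n\ell_i(\gamma).$$

A single margin containing all coordinates, with weight one, gives the full likelihood. Define

$$M(\gamma)=\lim_n\frac{\mathrm EL(\gamma)}n,\qquad \mathbf H(\gamma)=-\lim_n\frac{\mathrm E\nabla^2L(\gamma)}n,\qquad \mathbf J(\gamma)=\lim_n\frac{\operatorname{Cov}\nabla L(\gamma)}n. \tag{2.1}$$

Without an argument, $\mathbf H$ and $\mathbf J$ are evaluated at $\gamma^*$. The subscripts $\theta$ and $\zeta$ denote blocks.

### 2.3. Composite likelihood information criteria

Each criterion adds a penalty $c\operatorname{tr}(\mathbf J\mathbf H^{-1})$ to $-2L$, with both terms computed for the fitted model. CLAIC has $c=2$ and CLBIC has $c=\log n$. Let $\tilde\gamma$ and $\hat\gamma=(\hat\theta,\hat\zeta)$ maximize $L$ over models 1 and 2, respectively, and set

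$$W_n=2\{L(\hat\gamma)-L(\tilde\gamma)\},\qquad \tau_n=\operatorname{tr}\{\mathbf J(\hat\gamma)\mathbf H(\hat\gamma)^{-1}\}-\operatorname{tr}\{\mathbf J_{\theta\theta}(\tilde\gamma)\mathbf H_{\theta\theta}(\tilde\gamma)^{-1}\}.$$

The probabilities of choosing model 1 are

$$P_1^{\rm CLAIC}=P(W_n<2\tau_n),\qquad P_1^{\rm CLBIC}=P(W_n<\tau_n\log n).$$

Similarly, $P_1^{\rm AIC}=P(W_n<2m)$, with $W_n$ computed from the full likelihood. The treatment of ties affects none of the limits below.

## 3. Main theorem

Write $\mathbf D=(\mathbf I_{p_1},\ \mathbf 0)^\top$ for the matrix of the map $\theta\mapsto(\theta,0)$, and let

$$\mathbf K=\mathbf H_{\zeta\zeta}-\mathbf H_{\zeta\theta}\mathbf H_{\theta\theta}^{-1}\mathbf H_{\theta\zeta},\qquad \mathbf A=\mathbf K^{-1/2}\big(-\mathbf H_{\zeta\theta}\mathbf H_{\theta\theta}^{-1},\ \mathbf I_m\big),\qquad \mathbf V=\mathbf A\mathbf J\mathbf A^\top.$$

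Since $\mathbf H$ and $\mathbf J$ are assumed positive definite, so are the $m\times m$ matrices $\mathbf K$ and $\mathbf V$. Let $\lambda_1,\ldots,\lambda_m>0$ be the eigenvalues of $\mathbf V$, and let $\tau$ be their sum. Ng and Joe state their result in terms of

$$\mathbf B=\begin{pmatrix}-\mathbf J_{\theta\theta}\mathbf H_{\theta\theta}^{-1}&\mathbf D^\top\mathbf J\mathbf H^{-1}\\ -\mathbf J\mathbf D\mathbf H_{\theta\theta}^{-1}&\mathbf J\mathbf H^{-1}\end{pmatrix}.$$

**Proposition 3.1 (Expansion of the composite likelihood ratio).** *Under assumptions A1–A3 of Appendix A.1, the non-zero eigenvalues of $\mathbf B$ are $\lambda_1,\ldots,\lambda_m$. For the full likelihood they all equal 1. Moreover, $\tau_n\to\tau$ in probability, and*

$$W_n=\{1+o_p(1)\}\,\big|\mathbf X_n+\sqrt n\,\mathbf K^{1/2}\zeta_n\big|^2,\qquad\text{where }\ \mathbf X_n\xrightarrow{d}\mathbf X\sim N(0,\mathbf V). \tag{3.1}$$

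The error in (3.1) is multiplicative, and no rate is imposed on $\zeta_n\to0$. The same formula therefore covers the null hypothesis and both scales of alternatives.

**Theorem 3.1.** *Assume A1–A3, and let $\varepsilon_n\to\varepsilon\in\mathbb R^m$.*

**(1)** *Under $H_1$, $P_1^{\rm CLBIC}\to1$ and*
$$P_1^{\rm CLAIC}\to C_1=P\Big(\sum_j\lambda_jU_j<2\sum_j\lambda_j\Big)\in(0,1).$$

**(2)** *Under $H_1$, $C_1\le\lim P_1^{\rm AIC}=P(\chi^2_m<2m)$, with equality exactly when $\lambda_1=\cdots=\lambda_m$. In every other case $P_1^{\rm CLAIC}<P_1^{\rm AIC}$ for all large $n$.*

**(3)** *If $\zeta_n=\varepsilon_nn^{-1/2}$, then $P_1^{\rm CLBIC}\to1$ and*
$$P_1^{\rm CLAIC}\to C_2=P\big(|\mathbf X+\mathbf K^{1/2}\varepsilon|^2<2\tau\big)\in(0,1).$$

**(4)** *If $\zeta_n=\varepsilon_n\sqrt{\log n/n}$ and $\varepsilon\neq0$, then $P_1^{\rm CLAIC}\to0$ and*
$$P_1^{\rm CLBIC}\to\begin{cases}1,&\varepsilon^\top\mathbf K\varepsilon<\tau,\\ 0,&\varepsilon^\top\mathbf K\varepsilon>\tau.\end{cases}$$
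*When $\varepsilon^\top\mathbf K\varepsilon=\tau$, suppose also that the rate condition A4 holds and that $\sqrt{\log n}\,(\tau-\varepsilon_n^\top\mathbf K\varepsilon_n)\to\beta\in[-\infty,\infty]$. Then*
$$P_1^{\rm CLBIC}\to C_3=\Phi(\beta/\sigma),\qquad \sigma^2=4\,\varepsilon^\top\mathbf K^{1/2}\mathbf V\mathbf K^{1/2}\varepsilon,$$
*where $\Phi$ is the standard normal distribution function. Thus $C_3\in(0,1)$ exactly when $\beta$ is finite.*

If $\varepsilon_n$ is only bounded, the theorem applies along every convergent subsequence. The condition $\varepsilon\ne0$ in (4) is implicit in [8], since $\zeta_n=0$ is the situation of (1).

The statement departs from the printed one in two places.

- Part (2) is printed as a strict inequality without exception. The argument in [8] concerns the limits, and its supporting lemma has the same equality case as ours. That case includes every problem with $m=1$.
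- Part (4) is printed with $C_3\in(0,1)$ for all $\varepsilon$, and its proof is omitted. This conclusion can hold only on the ellipsoid $\varepsilon^\top\mathbf K\varepsilon=\tau$. For a normal mean, the three cases in (4) appear in Pötscher and Leeb [9, Proposition 1].

## 4. Examples

Let $\mathbf Y_i\sim N\big((\theta,\zeta x_i)^\top,\mathbf I_2\big)$, with $\Theta=[-1,1]$, $\Gamma=[-1,1]^2$ and $\theta_n=0$. The $x_i$ are bounded constants with $v_n=n^{-1}\sum_ix_i^2\to1$. Use the two univariate margins with unit weights. Then A1–A3 hold, $\mathbf H(\gamma)=\mathbf J(\gamma)=\mathbf I_2$ and $\tau_n=1$. With probability tending to one, $W_n=(Z+\sqrt{nv_n}\,\zeta_n)^2$ for a standard normal $Z$. Hence, for $\zeta_n=\varepsilon\sqrt{\log n/n}$,

$$P_1^{\rm CLBIC}=P\big(|Z+\varepsilon\sqrt{v_n\log n}|<\sqrt{\log n}\big)+o(1). \tag{4.1}$$

**Example 1 (The two qualifications are needed).** Take $x_i=1$. CLAIC coincides with AIC for every $n$, so the inequality in (2) is not strict. The limit in (4.1) is 1 for $\varepsilon=1/2$ and 0 for $\varepsilon=2$, so it need not lie in $(0,1)$.

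**Example 2 (A rate condition is needed on the ellipsoid).** Take $\varepsilon=1$. For $x_i=1$, the limit in (4.1) is $1/2$. For $x_i^2=1+\{\log(i+1)\}^{-1/4}$, we have $v_n\ge1+\{\log(n+1)\}^{-1/4}$. Then $\sqrt{\log n}\,(\sqrt{v_n}-1)\to\infty$, and the limit is 0. So A1–A3 alone do not give $C_3\in(0,1)$, even for a fixed $\varepsilon$ on the ellipsoid.

## 5. Discussion

The arguments in [8] and [11] vary the weights while holding their sum fixed. Distinct laws with the same mean cannot be stochastically ordered. Their distribution functions cross, and one must control where they cross after the other $m-2$ terms have been added.

Here the event in (1.1) is written as $\sum_j\lambda_j(U_j-2)<0$. This form is invariant under scaling, so the sum of the weights is free to change. We use that freedom to match the hazard rates of the old and new pair at zero, and then there is no crossing. Zero weights need no separate treatment. We obtain the comparison with equal weights, which is all that Theorem 3.1 requires, and do not reprove the general majorization results of [1, 11].

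We have not found this reduction in the literature, although its ingredients are known.

- The two-weight case of (1.1), reproved below, follows from Bock *et al.* [2].
- Scale mixture representations of weighted gamma sums are used by Diaconis and Perlman [4].
- Our use of Jensen's inequality is the classical fact that a mixture of exponential laws has a log-convex tail; see Proschan [10].
- Equalizing two coordinates of an extremal point is familiar from the arithmetic–geometric mean inequality; see Hardy *et al.* [6].
- Proposition 3.1 is standard likelihood theory, in the manner of Chernoff [3], Kent [7] and Vuong [15].

## Appendix A: Proofs

### A.1. Assumptions

Write $\bar{\mathrm E}$ for $n^{-1}\sum_{i\le n}\mathrm E$. With suprema taken over $\Gamma$, let

$$G_i=\sup_\gamma\big\{|\ell_i(\gamma)|+|\nabla\ell_i(\gamma)|^2+\|\nabla^2\ell_i(\gamma)\|\big\},$$

$$\omega_i(\delta)=\sup_{|\gamma-\gamma'|\le\delta}\big\{|\ell_i(\gamma)-\ell_i(\gamma')|+|\nabla\ell_i(\gamma)-\nabla\ell_i(\gamma')|^2+\|\nabla^2\ell_i(\gamma)-\nabla^2\ell_i(\gamma')\|\big\}.$$

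**A1.** The sets $\Theta$ and $\Gamma$ are compact, with $\theta^*$ and $\gamma^*$ in their respective interiors.

**A2.** Each $\ell_i$ is twice continuously differentiable and each $G_i$ is integrable. Integrability and continuity are uniform, in the sense that

$$\lim_{t\to\infty}\limsup_n\bar{\mathrm E}\{G_i1(G_i>t)\}=0,\qquad \lim_{\delta\to0}\limsup_n\bar{\mathrm E}\,\omega_i(\delta)=0. \tag{A.1}$$

**A3.** The limits (2.1) exist, $\gamma^*$ is the only maximizer of $M$, and $\mathbf H$ and $\mathbf J$ are positive definite.

As in [8], statements about the full likelihood assume these conditions for it too, along with the information identity $\mathbf J=\mathbf H$.

For observations drawn from one fixed law, (A.1) is automatic by dominated convergence, and A1–A3 ask for no more than is used in [8]. When the law depends on $i$ or $n$, Ng and Joe appeal to the usual limit theorems and regularity conditions of maximum likelihood. Condition (A.1) is our explicit form of that requirement.

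The last assumption is used only for the case $\varepsilon^\top\mathbf K\varepsilon=\tau$ of part (4).

**A4.** The functions $\mathbf H(\cdot)$ and $\mathbf J(\cdot)$ are Lipschitz near $\gamma^*$, and

$$|\theta_n-\theta^*|+\sup_\gamma\|n^{-1}\nabla^2L(\gamma)+\mathbf H(\gamma)\|=o_p\{(\log n)^{-1/2}\}.$$

### A.2. Proof of Proposition 3.1

*Eigenvalues.* Block multiplication gives

$$\mathbf A\mathbf H=(\mathbf 0,\ \mathbf K^{1/2}),\qquad \mathbf H^{-1}-\mathbf D\mathbf H_{\theta\theta}^{-1}\mathbf D^\top=\mathbf A^\top\mathbf A,\qquad \mathbf B=\begin{pmatrix}\mathbf D^\top\mathbf J\\ \mathbf J\end{pmatrix}\big(-\mathbf D\mathbf H_{\theta\theta}^{-1},\ \mathbf H^{-1}\big).$$

The second identity is checked by multiplying on the right by $\mathbf H$. Reversing a product of two matrices preserves its non-zero eigenvalues and their multiplicities. Thus $\mathbf B$, $\mathbf A^\top\mathbf A\mathbf J$ and $\mathbf A\mathbf J\mathbf A^\top=\mathbf V$ have the same non-zero eigenvalues. If $\mathbf J=\mathbf H$, the first identity gives $\mathbf V=\mathbf I_m$.

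*Estimators.* For each $\gamma$, truncation at $G_i\le t$ and Chebyshev's inequality give $n^{-1}L(\gamma)\to M(\gamma)$ and $-n^{-1}\nabla^2L(\gamma)\to\mathbf H(\gamma)$ in probability. The second condition in (A.1) shows that the limits are continuous. Together with a finite $\delta$-net of $\Gamma$, it makes the convergence uniform.

The same holds for $n^{-1}\operatorname{Cov}\nabla L(\gamma)\to\mathbf J(\gamma)$. Indeed, by the Cauchy–Schwarz inequality, the left side varies by at most $2\{\bar{\mathrm E}G_i\cdot\bar{\mathrm E}\omega_i(\delta)\}^{1/2}$ over a distance $\delta$.

By A1 and A3, both $\hat\gamma$ and $\tilde\gamma$ therefore tend to $\gamma^*$ in probability, and so $\tau_n\to\operatorname{tr}\mathbf B=\tau$. From here on we work on events whose probability tends to one.

Each margin is correctly specified at $\gamma_n$, so Jensen's inequality shows that $\gamma_n$ maximizes $\mathrm E\ell_i$. For large $n$ this is an interior point, whence $\mathrm E\nabla\ell_i(\gamma_n)=0$. The first condition in (A.1) implies Lindeberg's condition, and thus

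$$\xi_n=n^{-1/2}\nabla L(\gamma_n)\xrightarrow{d}N(0,\mathbf J).$$

Since $\nabla L(\hat\gamma)=0$, integrating the Hessian from $\gamma_n$ to $\hat\gamma$ gives $\xi_n=\{\mathbf H+o_p(1)\}\sqrt n(\hat\gamma-\gamma_n)$. Hence $\hat\gamma-\gamma_n=O_p(n^{-1/2})$, and multiplication by $\mathbf A$ yields

$$\mathbf X_n:=\sqrt n\,\mathbf K^{1/2}(\hat\zeta-\zeta_n)=\mathbf A\xi_n+o_p(1)\xrightarrow{d}N(0,\mathbf V).$$

*Likelihood ratio.* Put $\rho(\gamma)=n(\gamma-\hat\gamma)^\top\mathbf H(\gamma-\hat\gamma)$. On the subspace $\zeta=0$, this quadratic is least at $\bar\gamma=(\hat\theta+\mathbf H_{\theta\theta}^{-1}\mathbf H_{\theta\zeta}\hat\zeta,\ 0)$, where

$$\rho(\bar\gamma)=n\hat\zeta^\top\mathbf K\hat\zeta=|\mathbf X_n+\sqrt n\,\mathbf K^{1/2}\zeta_n|^2.$$

The point $\bar\gamma$ tends to $\gamma^*$, so it belongs to model 1. Let $\eta_n$ be the supremum of $\|\mathbf I+n^{-1}\mathbf H^{-1/2}\nabla^2L(\gamma)\mathbf H^{-1/2}\|$ over the triangle with vertices $\hat\gamma,\tilde\gamma,\bar\gamma$. Then $\eta_n=o_p(1)$. Taylor's formula at $\hat\gamma$ and the inequality $L(\tilde\gamma)\ge L(\bar\gamma)$ give

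$$(1-\eta_n)\rho(\bar\gamma)\le(1-\eta_n)\rho(\tilde\gamma)\le W_n\le2\{L(\hat\gamma)-L(\bar\gamma)\}\le(1+\eta_n)\rho(\bar\gamma). \tag{A.2}$$

This proves (3.1). ∎

### A.3. Proof of Theorem 3.1

*Proof of (1) and (3).* Regard (1) as the case $\varepsilon_n=0$. By (3.1), $W_n\xrightarrow{d}|\mathbf X+\mathbf K^{1/2}\varepsilon|^2$. Since $\tau_n\to\tau>0$, we get $P_1^{\rm CLBIC}\to1$.

The vector $\mathbf X$ has a positive density on $\mathbb R^m$. It gives probability zero to every sphere, and a probability in $(0,1)$ to every ball of positive radius. Hence $P_1^{\rm CLAIC}\to C_2\in(0,1)$. When $\varepsilon=0$, diagonalizing $\mathbf V$ shows that $|\mathbf X|^2$ has the law of $\sum_j\lambda_jU_j$, which gives $C_1$.

*Proof of (2).* For the full likelihood $\mathbf V=\mathbf I_m$, so $P_1^{\rm AIC}\to P(\chi^2_m<2m)$. Apply Lemma A.2 below and take complements.

*Proof of (4).* By (3.1), $W_n/\log n\to\varepsilon^\top\mathbf K\varepsilon>0$ in probability. This gives the claim for CLAIC, and the claim for CLBIC when $\varepsilon^\top\mathbf K\varepsilon\ne\tau$.

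In the remaining case, (A.2) shows that $\rho(\bar\gamma)$ and $\rho(\tilde\gamma)$ are $O_p(\log n)$. So $\hat\gamma,\tilde\gamma,\bar\gamma$ all lie within $O_p(\sqrt{\log n/n})$ of $(\theta_n,0)$. By A4, both $\eta_n$ and $\tau_n-\tau$ are then $o_p\{(\log n)^{-1/2}\}$. Using (A.2) and expanding the square in $\rho(\bar\gamma)$, we obtain

$$\frac{W_n-\tau_n\log n}{\sqrt{\log n}}=2\varepsilon_n^\top\mathbf K^{1/2}\mathbf X_n-\sqrt{\log n}\,(\tau-\varepsilon_n^\top\mathbf K\varepsilon_n)+o_p(1).$$

The first term on the right tends in law to $N(0,\sigma^2)$, with $\sigma>0$. The probability that the left side is negative therefore tends to $\Phi(\beta/\sigma)$. ∎

### A.4. Technical lemmas

**Lemma A.1 (Equalizing two weights).** *If $a>b\ge0$, there is an $r>0$ such that*

$$P\{a(U_1-2)+b(U_2-2)\ge z\}\ \ge\ P\{r(U_1-2)+r(U_2-2)\ge z\} \tag{A.3}$$

*for every real $z$, with strict inequality for $z\ge0$.*

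*Proof.* By scaling, take $a=1+s$ and $b=1-s$ with $0<s\le1$. In polar coordinates, $(U_1,U_2)=(R\cos^2\varphi,R\sin^2\varphi)$. Here $P(R\ge t)=e^{-t/2}$ for $t\ge0$, and $\varphi$ is uniform on $[0,2\pi)$ and independent of $R$. Thus $aU_1+bU_2=R(1+T)$, where $T=s\cos2\varphi$ is symmetric and $0<|T|<1$ almost surely.

The right side of (A.3) equals $\min\{1,e^{-2-z/(2r)}\}$. The left side equals 1 for $z<-4$, and for $z\ge-4$ it equals

$$g(z)=\mathrm E\exp\Big\{-\frac{4+z}{2(1+T)}\Big\}.$$

We first show that $g(0)>e^{-2}$. Let $h(u)=e^{-2/(1+u)}+e^{-2/(1-u)}$. For $0<u<1$,

$$h'(u)=\frac{2e^{-2/(1+u)}}{(1+u)^2}-\frac{2e^{-2/(1-u)}}{(1-u)^2}>0,$$

because the logarithm of the ratio of the two fractions is

$$\frac{4u}{1-u^2}-2\log\frac{1+u}{1-u}=4\int_0^u\Big(\frac1{1-u^2}-\frac1{1-v^2}\Big)\,dv>0.$$

By the symmetry of $T$, $g(0)=\tfrac12\mathrm Eh(|T|)>\tfrac12h(0)=e^{-2}$.

Now let $\mathrm E^*$ denote expectation after reweighting the law of $T$ by $e^{-2/(1+T)}/g(0)$. Define $r$ by $1/r=\mathrm E^*\{1/(1+T)\}$. This number is positive, and it is finite because $ve^{-2v}$ is bounded for $v>0$. For $z\ge-4$, Jensen's inequality gives

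$$g(z)=g(0)\,\mathrm E^*\exp\Big\{-\frac z{2(1+T)}\Big\}\ge g(0)\,e^{-z/(2r)}>e^{-2-z/(2r)}.\qquad∎$$

**Lemma A.2.** *On non-zero vectors $\lambda\in[0,\infty)^m$, the function*

$$p(\lambda)=P\Big\{\sum_{j=1}^m\lambda_j(U_j-2)\ge0\Big\}$$

*attains its minimum exactly where $\lambda_1=\cdots=\lambda_m$.*

*Proof.* The sum has no atom, so $p$ is continuous by dominated convergence. It is also invariant under positive scaling. It therefore attains a global minimum on the compact simplex $\sum_j\lambda_j=1$.

Suppose that $\lambda$ has two unequal entries, say $\lambda_1>\lambda_2$, and take $r$ from Lemma A.1. Condition on $U_3,\ldots,U_m$ and apply (A.3) with $z=\sum_{j\ge3}\lambda_j(2-U_j)$. The event $z\ge0$ has positive probability, since it occurs whenever $U_j\le2$ for all $j\ge3$. Hence

$$p(\lambda)>p(r,r,\lambda_3,\ldots,\lambda_m),$$

and $\lambda$ is not a minimizer. So every minimizer has equal entries, and by scaling all vectors with equal entries give the same value. ∎
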